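\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{booktabs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{rtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\def\PG{\mathrm{PG}}
\def\F{\mathbb{F}}
\def\cP{\mathcal{P}}
\def\cL{\mathcal{L}}
\def\e{\epsilon}
\def\Kb{\overline{K}}

\title{The second largest minimal blocking sets in $\PG(2,q^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for every sufficiently large prime power $q$, the second largest minimal blocking sets in $\PG(2,q^2)$ have exactly $q^3-q+2$ points. More generally, a set of more than $q^3-4q/3+c$ points with a tangent at each of its points has at most one point outside a unital (where $c$ is an absolute constant).
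\end{abstract}

\section{Introduction}

This paper deals with large minimal blocking sets in the plane $\PG(2,q^2)$, where $q=p^h$ and $p$ is prime. A {\em blocking set} is a point set which meets every line, and it is {\em minimal} if no proper subset is a blocking set. A {\em tangent} to a point set is a line containing exactly one of its points, and a {\em tangency set} is a set with at least one tangent at each of its points. The minimal blocking sets are therefore the tangency sets which meet every line. A {\em unital} is a set of $q^3+1$ points meeting every line in $1$ or $q+1$ points.

The following bound is due to Bruen and Thas for minimal blocking sets, and to Ill\'es, Sz\H{o}nyi and Wettl for tangency sets.

\begin{theorem}\label{BT}{\rm\cite{BruenThas,ISW}}
A tangency set in $\PG(2,q^2)$ has at most $q^3+1$ points, with equality if and only if it is a unital.
\end{theorem}

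Two results show that there is a gap below this bound. To our knowledge, the second is the strongest so far.

\begin{theorem}{\rm\cite{BlokhuisMetsch}}
If $q\geq 7$, then $\PG(2,q^2)$ has no minimal blocking set of size $q^3$.
\end{theorem}

\begin{theorem}\label{SW}{\rm\cite{SWlarge}}
Suppose that $q=p\geq 67$, or that $p>7$ and $h>1$. A minimal blocking set in $\PG(2,q^2)$ which is not a unital has at most $q^3+1-(p-3)/2$ points.
\end{theorem}

The gap in Theorem \ref{SW} depends only on the characteristic, so it does not grow with $h$. The question behind both results has remained open:
\begin{quote}
How large is the second largest minimal blocking set in $\PG(2,q^2)$, and which sets have this size?
\end{quote}

Candidates arise from an elementary modification of a unital $U$, for which we claim no novelty. A point $R\notin U$ lies on $q+1$ tangents to $U$, whose points of contact are the {\em feet} of $R$. Add $R$ to $U$. If the feet are not collinear, delete all of them; if they are collinear, delete all but one. We call the resulting set a {\em switch} of $U$ at $R$.

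We will answer the question for all large $q$, in every characteristic, by showing that no other minimal blocking set comes as close to the bound as these.

\begin{rtheorem}
There are absolute constants $c$ and $q_0$ such that the following holds for $q\geq q_0$. Let $B$ be a tangency set in $\PG(2,q^2)$ with $|B|>q^3-\frac43q+c$. Then there is a unique unital $U$ with $|B\setminus U|\leq 1$. Moreover:
\begin{itemize}
\item[(i)] if $|B|>q^3-q+2$, then $B\subseteq U$;
\item[(ii)] if $B$ is a minimal blocking set, then $B$ is $U$ or a switch of $U$.
\end{itemize}
In particular, the three largest sizes of minimal blocking sets, and the sets having these sizes, are those of Table \ref{top}.
\end{rtheorem}

\begin{table}[!h]
\begin{center}\def\arraystretch{1.3}
\begin{tabular}{ll}\toprule
Size & Structure\\ \midrule
$q^3+1$ & a unital\\
$q^3-q+2$ & a switch of a unital at a point with collinear feet\\
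$q^3-q+1$ & a switch of a unital at a point with non-collinear feet\\ \bottomrule
\end{tabular}
\caption{The largest minimal blocking sets in $\PG(2,q^2)$, $q\geq q_0$}\label{top}
\end{center}
\end{table}

The constants are effective, but we have not computed them, and we make no claim for small $q$.

The plan of the proof resembles that of the work of Rottey and Van de Voorde \cite{RV} on unitals with many Baer secants. They encode an almost complete configuration by labels, exclude all patterns of labels but one, complete the configuration to a unital, and compare this unital with the given set by counting lines through a point. Our labels are integers, and we use a polynomial argument where they use the extension theorems for caps.

The idea of viewing exceptional lines as a word of small weight in the code of the plane, and of repairing a set with weighted points, is due to Sz\H{o}nyi and Weiner \cite{SWstab,SWlarge}. Attaching a curve to a product of linear factors is a standard method for small blocking sets, see \cite{Szonyi}. The stability theorem of \cite{SWstab} works modulo $p$, and only for weights below $q^3+1$, the weight at which the Hermitian curve appears as a code word \cite{BBW}. We have to work modulo $q$, with weights that may exceed $2q^3$. The main step is to show that non-linear curves of labels nevertheless do not occur. This is done by comparing the labels of the points with those of the lines.

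\section{Preliminaries}

\subsection{Unitals and their switches}

A point of a unital $U$ lies on one tangent to $U$, and every other point lies on $q+1$ tangents. The remaining lines are called {\em secants}. If $U$ is a Hermitian curve, then the feet of every point off $U$ are collinear. For $q>2$, the non-classical Buekenhout-Metz unitals have points whose feet are not collinear, see \cite{Ebert}. So both kinds of switches exist.

\begin{lemma}\label{switch}
Every switch of a unital $U$ is a minimal blocking set. Conversely, let $B$ be a tangency set with $B\setminus U=\{R\}$. Then $|B|\leq q^3-q+2$, and if $B$ is a blocking set, then it is a switch of $U$ at $R$.
\end{lemma}
\begin{proof}
Let $F$ be the set of feet of $R$. In a switch, no secant loses all its points, and the tangents at the deleted points contain $R$. So a switch is a blocking set. It is minimal: the points of $U\setminus F$ keep their tangents, the line joining $R$ to a deleted foot is a tangent at $R$, and if a foot is kept, then the line containing $F$ is a tangent there.

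Now consider $B$. If $B\cap F=\emptyset$, then $|B|\leq q^3-q+1$. If $P\in B\cap F$, then a tangent to $B$ at $P$ is a secant $\ell$ of $U$ whose other $q$ points of $U$ are not in $B$. Hence $|B|\leq q^3-q+2$.

If $B$ is a blocking set, then $U\setminus B\subseteq F$, because the tangent to $U$ at a point of $U\setminus B$ must contain $R$. In the first case, $B=(U\setminus F)\cup\{R\}$, and $F$ is not collinear since a line containing $F$ would miss $B$. In the second case, $F=\ell\cap U$ and $B\cap F=\{P\}$.
\end{proof}

The next lemma is proved by the count of lines through a point that underlies the uniqueness lemma of \cite{RV}.

\begin{lemma}\label{unique}
If $U$ and $U'$ are distinct unitals, then $|U\setminus U'|>q^2-q$.
\end{lemma}
\begin{proof}
A point of $U\setminus U'$ lies on $q+1$ tangents to $U'$. At least $q$ of them are secants of $U$, and each of these contains at least $q-1$ further points of $U\setminus U'$.
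\end{proof}

\subsection{Functions on points and lines}

Let $\cP$ and $\cL$ be the sets of points and lines of $\PG(2,q^2)$, and let $V=\cP\cup\cL$. For real functions on $V$ we use the standard inner product and norm. A function on $\cP$ or on $\cL$ is extended by zero. We write $d=d^+-d^-$ for the decomposition of a function into its positive and negative part, and we identify a number with the corresponding constant function.

Define the symmetric operator $A$ by letting $(Ad)(v)$ be the sum of $d$ over the $q^2+1$ elements incident with $v$. Two elements of the same type are incident with exactly one common element. Hence
\begin{equation}\label{square}
(A^2-q^2)d=\begin{cases}\sum_{\cP}d&\text{on }\cP,\\ \sum_{\cL}d&\text{on }\cL,\end{cases}
\qquad\quad
\|Ad\|^2=q^2\|d\|^2+\Big(\sum_{\cP}d\Big)^2+\Big(\sum_{\cL}d\Big)^2.
\end{equation}
In particular, if $d$ is integer-valued and $\|d\|^2=O(q)$, then $\sum|d|=O(q)$ and $\|Ad\|^2=O(q^3)$.

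\subsection{Curves and Hasse derivatives}

Let $K=\F_{q^2}$, with algebraic closure $\Kb$. A {\em curve} is a projective plane curve over $\Kb$ without repeated components. Its {\em components} are its irreducible components over $\Kb$. The points and lines of $\PG(2,q^2)$ are called {\em rational}.

By a dimension count, any $N\geq1$ points lie on a curve of degree at most $\sqrt{2N}$. An irreducible curve of degree $e\geq 2$ has at most
\begin{equation}\label{points}
1+(e-1)(q^2+1)
\end{equation}
rational points, as one sees from the lines through one of them. It follows that any curve of degree $s$ has at most $s(q^2+1)$ rational points.

For $k\geq 0$, let $\theta_k$ be the operator on power series, in one or two variables over $\Kb$, which multiplies the homogeneous part of degree $j$ by $\binom jk$. Put $\theta=\theta_1$. These operators commute with restriction to a line through the origin, and they satisfy the Leibniz rule $\theta_k(fg)=\sum_i\theta_i(f)\theta_{k-i}(g)$. In one variable $t$, the operator $\theta_k$ is $t^k$ times the $k$-th Hasse derivative.

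For any integer $n$, we let $\binom nk$ be the coefficient of $t^k$ in $(1+t)^n$. If $r$ is a power of $p$ dividing $n$, then $(1+t)^n\equiv(1+t^r)^{n/r}\pmod p$, and so
\begin{equation}\label{lucas}
\binom nj\equiv0\pmod p\quad\text{for }0<j<r,\qquad\quad \binom nr\equiv \frac nr\pmod p.
\end{equation}

\begin{lemma}\label{coordinates}
Let $\Gamma$ be a curve of degree $s<q^2$, let $C$ be a component of degree $e$, and let $P_0$ be a point of $C$. There are affine coordinates over $K$ in which $P_0$ is affine, $\Gamma$ and $C$ have equations $g=0$ and $f=0$ of degrees $s$ and $e$, the origin is not on $\Gamma$, and $f$ divides neither $\theta f$ nor $\theta g$.

In these coordinates, call a point of $C$ (over $\Kb$) {\em regular} if it is affine, lies on a rational line through the origin, and is not a zero of $\theta g$. Then a regular point lies on no other component of $\Gamma$, there are at least $e(q^2-3s)$ regular points, and at most $e(s+1)$ rational points of $C$ are not regular.
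\end{lemma}
\begin{proof}
The form defining $C$ is irreducible, so its partial derivatives are not all zero. Hence the points whose first polar with respect to $C$ vanishes identically lie on a line. As $(s+1)(q^2+1)<|\cP|$, we can choose a rational origin outside this line and outside $\Gamma$. As line at infinity we take a rational line which is not a component and which contains neither the origin nor $P_0$. By Euler's formula, $ef-\theta f$ is the polar of the origin. It is non-zero and has degree less than $e$, so $f\nmid\theta f$. Since $\theta g\equiv(g/f)\,\theta f\pmod f$, also $f\nmid\theta g$.

A regular point is non-singular on $\Gamma$, so it lies on one component only. By B\'ezout's theorem, $C$ contains at most $es$ zeros of $\theta g$ and at most $e$ points at infinity. This gives the last assertion.

At least $q^2+1-e$ rational lines through the origin meet $C$ in $e$ affine points, counted with multiplicity. The regular ones among these points have multiplicity $1$. Let $P$ be a non-regular one, of multiplicity $\mu$. On the line in question, $f$ vanishes at $P$ to order $\mu$, and $\theta g$ vanishes to order at least $\max(\mu-1,1)$. So the intersection multiplicity of $f$ and $\theta g$ at $P$ is at least $\mu/2$. By B\'ezout's theorem, these numbers $\mu$ have sum at most $2es$. Hence there are at least $e(q^2+1-e)-2es\geq e(q^2-3s)$ regular points.
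\end{proof}

\section{Tangency sets with many points}

This section contains the proof of the Main Theorem. We fix a constant $\kappa$ and a tangency set $B$ of size $q^3+1-\e$, where $0\leq\e\leq\kappa q$. We assume that $q$ is sufficiently large in terms of $\kappa$. All estimates $O(\cdot)$ and $o(\cdot)$ refer to $q\to\infty$ and depend on $\kappa$ only; in particular, they are uniform in $p$.

Choose one tangent at each point of $B$, and let $T$ be the set of chosen lines. Every element of $B\cup T$ is incident with exactly one element of $B\cup T$. This situation is self-dual, so each statement below has a counterpart with points and lines interchanged.

\begin{definition}
Let $w$ be the characteristic function of $B\cup T$, and put
$$E=q+1-(A+q)w.$$
The integer $E(v)$ is the {\em label} of $v\in V$.
\end{definition}

Thus the elements of $B\cup T$ have label $0$, a line $\ell\notin T$ has label $q+1-|\ell\cap B|$, and no label exceeds $q+1$. If $B$ is a unital, then all labels are $0$. The first lemma is a form of the standard count behind Theorem \ref{BT}.

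\begin{lemma}\label{labels}
We have
$$AE=qE+\e,\qquad \sum_{\cP}E=\sum_{\cL}E=\e(q^2+q+1),\qquad \|E\|^2=4\e(q^2+q)+2\e^2.$$
In particular, $\|E\|^2=O(q^3)$ and $\sum_VE(E-2)=2\e(\e-2)=O(q^2)$.
\end{lemma}
\begin{proof}
By \eqref{square}, $(A-q)E=(q+1)(q^2+1-q)-|B|=\e$. The sum of $E$ over $\cP$, and also over $\cL$, equals $(q+1)(q^4+q^2+1)-(q^2+q+1)|B|=\e(q^2+q+1)$. Finally, since $\langle E,w\rangle=0$,
$$\|E\|^2=(q+1)\sum_VE-\langle(A+q)E,w\rangle=2\e(q+1)(q^2+q+1)-2\e|B|,$$
which is the stated value.
\end{proof}

\begin{definition}
An integer function $y$ on $\cP$ is {\em admissible} if $\|y\|^2=O(q^3)$ and $y\equiv Am\pmod q$ for some integer function $m$ on $\cL$.
\end{definition}

The restriction of $E$ to $\cP$ is admissible: take for $m$ the characteristic function of $\cL\setminus T$. The next three lemmas concern an arbitrary admissible function $y$, and their estimates depend only on the constant in the bound on $\|y\|^2$. We put $y(P)=0$ if $P$ is not rational. We first show that, along a curve, the binomial coefficients of $y$ are given by rational functions of low degree.

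\begin{lemma}\label{interpolation}
Let $y$ be admissible, let $r$ be a divisor of $q$, and fix affine coordinates over $K$. Let $g\in\Kb[X,Y]$ have degree $s$ and vanish at all affine points $P$ with $r\nmid y(P)$. Suppose that $1\leq k<r$ and $ks<q^2-1$. Then there is a polynomial $a_k\in\Kb[X,Y]$ of degree at most $ks$ such that, for every non-zero $P\in K^2$,
\begin{equation}\label{online}
a_k(tP)=g(tP)^k\sum_{(k_\lambda)}\ \prod_{\lambda\in K^*}\binom{y(\lambda P)}{k_\lambda}\Big(\frac t{t-\lambda}\Big)^{k_\lambda},
\end{equation}
where $(k_\lambda)$ runs over the families of non-negative integers with sum $k$. Moreover, if $P'\in\Kb^2$ is a zero of $g$, different from the origin and on a rational line through the origin, then
\begin{equation}\label{value}
a_k(P')=\binom{y(P')}{k}\,(\theta g)(P')^k.
\end{equation}
\end{lemma}
\begin{proof}
Write $y\equiv Am\pmod q$. A rational line $\ell$ not through the origin has an equation $L_\ell=0$ with $L_\ell=1+\alpha X+\beta Y$, where $L_\ell=1$ for the line at infinity. Let $\Phi=\prod_\ell L_\ell^{m(\ell)}$, the product being taken over these lines. This is an invertible power series. Let $a_k$ consist of the terms of degree at most $ks$ of the series $g^k\,\theta_k(\Phi)/\Phi$.

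Fix $P$, and let $\ell_0$ be the line joining it to the origin. We have $L_\ell(tP)=1-t/\lambda$ if $\ell$ meets $\ell_0$ in the affine point $\lambda P$, and $L_\ell(tP)=1$ otherwise. Since $\prod_{\lambda\in K^*}(1-t/\lambda)=1-t^{q^2-1}$, we obtain
$$\Phi(tP)=\prod_{\lambda\in K^*}(1-t/\lambda)^{(Am)(\lambda P)-m(\ell_0)}\equiv D(t)H(t)^q\pmod{t^{q^2-1}},$$
where $D(t)=\prod_{\lambda\in K^*}(1-t/\lambda)^{y(\lambda P)}$ and $H$ is an invertible power series. As $k<q$, the operator $\theta_k$ commutes with multiplication by $H^q$. Hence $(\theta_k(\Phi)/\Phi)(tP)\equiv\theta_k(D)/D$ modulo $t^{q^2-1}$. By the Leibniz rule, $\theta_k(D)/D$ is the sum in \eqref{online}.

By \eqref{lucas}, a non-zero term of this sum has $k_\lambda>0$ only if $r\nmid y(\lambda P)$, and then $g(\lambda P)=0$. So the right hand side of \eqref{online} is a polynomial of degree at most $ks$. As $ks<q^2-1$, it equals $a_k(tP)$.

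For \eqref{value}, write $P'=\lambda P$ with $P\in K^2$ and $\lambda\in\Kb^*$, and evaluate \eqref{online} at $t=\lambda$. If $\lambda\notin K$, then all terms vanish. If $\lambda\in K$, then only the term with $k_\lambda=k$ can survive, and $t\,g(tP)/(t-\lambda)$ takes the value $(\theta g)(P')$.
\end{proof}

\begin{lemma}\label{curve}
Let $y$ be admissible and $y\not\equiv0\pmod q$. Let $k\geq1$ be the largest power of $p$ dividing all values of $y$, and let $S$ be the set of points $P$ with $pk\nmid y(P)$. Let $\Gamma$ be a curve of least degree $s$ containing $S$. Then $s=O(q)$, and the following hold.
\begin{itemize}
\item[(i)] A component of $\Gamma$ of degree $e$ contains at least $e(q^2-O(q))$ points of $S$ which lie on no other component.
\item[(ii)] A component of degree $1$ is a rational line, and $y$ is constant modulo $pk$ on all but $O(q)$ of its rational points.
\end{itemize}
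\end{lemma}
\begin{proof}
We have $|S|\leq\|y\|^2/k^2$, and hence $ks\leq k\sqrt{2|S|}=O(q^{3/2})$. Let $C$ be a component of degree $e$. By the minimality of $s$, it contains a point $P_0\in S$ which lies on no other component. Choose coordinates as in Lemma \ref{coordinates}, and let $a=a_k$ be given by Lemma \ref{interpolation} with $r=pk$. By \eqref{lucas}, equation \eqref{online} becomes
\begin{equation}\label{simple}
a(tP)=g(tP)^k\sum_{\lambda\in K^*}\frac{y(\lambda P)}k\Big(\frac t{t-\lambda}\Big)^k.
\end{equation}
This is a polynomial in $t^k$. So a homogeneous part of $a$ whose degree is not divisible by $k$ vanishes on $K^2$. Its degree is less than $q^2$, so it is zero. It follows that $\theta_ja=0$ for $0<j<k$.

We claim that $f\nmid a$. If $a=f^jb$ with $0<j<k$ and $f\nmid b$, then the Leibniz rule gives $0=\theta_ja\equiv(\theta f)^jb\pmod f$, which contradicts $f\nmid\theta f$. If $a=f^kb$, divide \eqref{simple}, with $P=P_0$, by $f(tP_0)^k$. The left hand side becomes the polynomial $b(tP_0)$. The right hand side has a pole at $t=1$, because $(g/f)(P_0)\neq0$ and $p\nmid y(P_0)/k$. This proves the claim.

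By B\'ezout's theorem, $a$ has at most $eks$ zeros on $C$. By \eqref{value} and \eqref{lucas}, a regular point which is not a zero of $a$ is rational and belongs to $S$. So $C$ contains at least $e(q^2-4ks)$ points of $S$ which lie on no other component. Summing over the components, we find $|S|\geq s(q^2-4ks)\geq sq^2/2$. Hence $ks=O(q)$, and (i) follows.

Now let $e=1$. By (i), the line $C$ is rational, and so its regular points are rational. Suppose that $a-\gamma(\theta g)^k$ vanishes on $C$ for some $\gamma\in\F_p$. Then \eqref{value} shows that $y/k\equiv\gamma\pmod p$ at all regular points, which proves (ii). If there is no such $\gamma$, then \eqref{value} shows that $y$ takes each integer value at no more than $ks=O(q)$ regular points. There are $q^2-O(q)$ regular points, so $|y|\geq\delta q$ at half of them or more, for some constant $\delta>0$. This contradicts $\|y\|^2=O(q^3)$.
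\end{proof}

Next, we show that the points with value exactly $1$ essentially form a union of components.

\begin{lemma}\label{ones}
Let $y$ be admissible. There is a (possibly empty) curve of degree $z=O(q)$ whose set $Z$ of rational points has size $zq^2+O(q^2)$ and differs from $\{P\in\cP: y(P)=1\}$ in $o(q^3)$ points.
\end{lemma}
\begin{proof}
If $y\equiv0\pmod p$, we take the empty curve. Otherwise, Lemma \ref{curve} applies with $k=1$, and its curve $\Gamma$ contains all points with $y=1$. Let $\Gamma'$ be a curve of degree $s'=O(q^{3/2})$ containing $\Gamma$ and the whole support of $y$. Put $\rho=\lfloor q^{1/4}\rfloor$.

Let $C$ be a component of $\Gamma$ of degree $e$. Apply Lemma \ref{coordinates} to $\Gamma'$ and $C$, and let $g=0$ be the equation of $\Gamma'$. Lemma \ref{interpolation}, with $r=q$, provides polynomials $a_1,\ldots,a_\rho$. We call $C$ {\em good} if all polynomials
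$$a_j-\binom1j(\theta g)^j,\qquad 1\leq j\leq\rho,$$
vanish on $C$. These polynomials have degree at most $\rho s'$.

Suppose that $C$ is not good. By \eqref{value}, a regular point with $y=1$ is a common zero of these polynomials. So $C$ contains at most $e\rho s'+e(s'+1)=O(eq^{7/4})$ points with $y=1$.

Suppose that $C$ is good, and let $P$ be a regular rational point of $C$. By \eqref{value}, we have $(1+t)^{y(P)-1}\equiv1$ modulo $t^{\rho+1}$ in $\F_p[[t]]$. If $y(P)\neq1$, then \eqref{lucas} shows that the largest power of $p$ dividing $y(P)-1$ exceeds $\rho$, and so $|y(P)|\geq\rho$. The whole plane contains at most $\|y\|^2/\rho^2=O(q^{5/2})$ points with $|y|\geq\rho$. Moreover, only $O(eq^{3/2})$ rational points of $C$ are not regular.

We take the union of the good components. As $\Gamma$ has degree $O(q)$, the set $Z$ differs from $\{P:y(P)=1\}$ in $O(q^{11/4})$ points. Finally, $z(q^2-O(q))\leq|Z|\leq z(q^2+1)$ by Lemma \ref{curve}(i).
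\end{proof}

We now return to the labels. A curve with this many rational points links the labels of its points to the labels of the lines.

\begin{lemma}\label{test}
Let $Z$ be the set of rational points of a curve of degree $z=O(q)$, and suppose that $|Z|=zq^2+O(q^2)$. For $\ell\in\cL$, put $u(\ell)=(|\ell\cap Z|-z)/q$. Then $-z/q\leq u(\ell)\leq0$ unless $\ell$ is a component of the curve, and
$$\langle E,u\rangle=\sum_ZE+O(q^2),\qquad\|u\|^2=|Z|+O(q^2).$$
\end{lemma}
\begin{proof}
The first assertion is B\'ezout's theorem. By Lemma \ref{labels},
$$q\langle E,u\rangle=\sum_ZAE-z\sum_{\cL}E=q\sum_ZE+\e\big(|Z|-z(q^2+q+1)\big)=q\sum_ZE+O(q^3).$$
By \eqref{square},
\begin{align*}
q^2\|u\|^2&=q^2|Z|+|Z|^2-2z(q^2+1)|Z|+z^2(q^4+q^2+1)\\
&=q^2|Z|+\big(|Z|-z(q^2+1)\big)^2-z^2q^2=q^2|Z|+O(q^4).\qedhere
\end{align*}
\end{proof}

The following two lemmas exclude non-linear curves. The first shows that negative labels are rare, and the second uses the fact that a non-linear curve would force many of them.

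\begin{lemma}\label{negative}
We have $\sum_VE^-=o(q^3)$.
\end{lemma}
\begin{proof}
Let $n_{\cP}$ and $n_{\cL}$ be the numbers of points and of lines with label $1$. For an integer $n$, put $\varphi(n)=\max(n(n-2),0)$. This equals $n(n-2)$ unless $n=1$, so Lemma \ref{labels} gives
\begin{equation}\label{budget}
\sum_V\varphi(E)=n_{\cP}+n_{\cL}+O(q^2).
\end{equation}

Apply Lemma \ref{ones} to the restriction of $E$ to $\cP$, and define $u$ as in Lemma \ref{test}. Only $o(q^3)$ points of $Z$ have a label different from $1$. Since $\|E\|^2=O(q^3)$, the Cauchy-Schwarz inequality gives $\sum_ZE=|Z|+o(q^3)$. By Lemma \ref{test},
$$\sum_{\cL}(2Eu-u^2)=|Z|+o(q^3)=n_{\cP}+o(q^3).$$
We bound the terms on the left, distinguishing three kinds of lines.
\begin{itemize}
\item If $E(\ell)<0$, then $2Eu-u^2\leq E^2=\varphi(E)-2E^-$ at $\ell$.
\item If $E(\ell)\geq0$ and $\ell$ is not a component of the curve, then $2Eu-u^2\leq0\leq\varphi(E)$ at $\ell$.
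\item If $E(\ell)\geq0$ and $\ell$ is a component, then $2Eu-u^2\leq E^2\leq\varphi(E)+2(q+1)$ at $\ell$. There are $O(q)$ such lines.
\end{itemize}
Hence
$$n_{\cP}\leq\sum_{\cL}\varphi(E)-2\sum_{\cL}E^-+o(q^3).$$
Dually, the same inequality holds with $\cP$ and $\cL$ interchanged. Adding the two inequalities and using \eqref{budget}, we obtain the lemma.
\end{proof}

\begin{lemma}\label{lines}
There is an integer function $d$ on $\cL$ with $\|d\|^2=O(q)$ such that $E\equiv Ad\pmod q$ on $\cP$.
\end{lemma}
\begin{proof}
Let $y$ be the restriction of $E$ to $\cP$. Let $k$ be the largest divisor of $q$ such that $y\equiv Ad\pmod k$ for some integer function $d$ supported on at most $q^2/2$ lines; the divisor $1$ has this property. Reducing $d$ modulo $k$, we may assume that $|d|\leq k/2$.

A line $\ell$ of the support of $d$ has at least $q^2/2$ points which lie on no other line of the support. At these points $y\equiv d(\ell)\pmod k$, and hence $|y|\geq|d(\ell)|$. It follows that
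\begin{equation}\label{normd}
\|d\|^2\leq2\|y\|^2/q^2=O(q).
\end{equation}
It remains to prove that $k=q$, so suppose that $k<q$. By \eqref{normd} and \eqref{square}, the function $y'=y-Ad$ is admissible, with a constant which does not depend on $k$. By the choice of $k$, the largest power of $p$ dividing all its values is $k$. Let $S$ and $\Gamma$ be given by Lemma \ref{curve}, applied to $y'$.

First, suppose that $\Gamma$ has a component $C$ of degree $e\geq2$, and let $Z$ be the set of rational points of $C$. By Lemma \ref{curve}(i) and \eqref{points},
$$e(q^2-O(q))\leq|Z\cap S|\leq|Z|\leq e(q^2+1)-q^2.$$
So $|Z|=eq^2+O(q^2)$, and $e\geq\delta q$ for some constant $\delta>0$. The $O(q)$ lines of the support of $d$ meet $C$ in $O(q^2)$ points. At all other points of $Z\cap S$ we have $y=y'\neq0$. Using Lemma \ref{negative}, we find
$$\sum_ZE=\sum_Z|E|-2\sum_ZE^-\geq eq^2-o(q^3)=(1-o(1))\,eq^2.$$
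On the other hand, no line is a component of $C$. So Lemmas \ref{test} and \ref{negative} give
$$\sum_ZE=\langle E,u\rangle+O(q^2)\leq\frac eq\sum_{\cL}E^-+O(q^2)=o(eq^2),$$
a contradiction.

Hence $\Gamma$ is a union of $O(q)$ rational lines. For each of these lines $\ell$, let $d_1(\ell)$ be the residue of Lemma \ref{curve}(ii), chosen with $|d_1(\ell)|\leq pk/2$; it is divisible by $k$. Put $d_1=0$ on all other lines. On a line $\ell$ of $\Gamma$, we have $|y'|\geq|d_1(\ell)|$ at $q^2-O(q)$ points which lie on no other line of $\Gamma$. As in \eqref{normd}, it follows that $\|d_1\|^2=O(q)$. So $y''=y'-Ad_1$ is admissible, and its values are divisible by $k$.

Let $S''$ be the set of points where $pk\nmid y''$. It is contained in $\Gamma$ and has $O(q)$ points on each line of $\Gamma$. By B\'ezout's theorem, every irreducible curve of degree $e$ therefore contains only $O(eq)$ points of $S''$. By Lemma \ref{curve}(i), applied to $y''$, this is only possible if $S''$ is empty. But then $y\equiv A(d+d_1)\pmod{pk}$, where $d+d_1$ is supported on $O(q)$ lines. This contradicts the choice of $k$.
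\end{proof}

We can now complete $B$. The characteristic function $W$ of a unital together with its tangents satisfies $(A+q)W=q+1$. We first find an integer solution of this equation close to $w$, which may still take a bounded number of negative values. This step is valid for every $\kappa$.

\begin{lemma}\label{completion}
There is an integer function $W\leq1$ on $V$ such that
$$(A+q)W=q+1,\qquad\sum_{\cP}W=\sum_{\cL}W=q^3+1,\qquad\sum_V(W-w)^-=O(1).$$
\end{lemma}
\begin{proof}
Take the function $d$ of Lemma \ref{lines}, and extend it to $V$ by giving a point $P$ the integer value $(E(P)-\sum_{\ell\ni P}d(\ell))/q$. By \eqref{square}, the extended function, again called $d$, satisfies $\|d\|^2=O(q)$.

The function $\Delta=E-(A+q)d$ vanishes on $\cP$. By Lemma \ref{labels} and \eqref{square}, $(A-q)\Delta$ equals $\e-\sum_{\cL}d$ on $\cL$, and $\e-\sum_{\cP}d$ on $\cP$. The first equation shows that $\Delta$ takes a constant integer value $\gamma$ on $\cL$. The second then reads $(q^2+1)\gamma=\e-\sum_{\cP}d=O(q)$, so $\gamma=0$. Hence
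$$E=(A+q)d,\qquad\sum_{\cP}d=\sum_{\cL}d=\e,$$
and $W=w+d$ satisfies the first two conditions displayed in the statement.

We show that $\sum d^-=O(1)$. By \eqref{square}, $\|E\|^2=2q^2\|d\|^2+2q\langle Ad,d\rangle+2\e^2$. Comparing this with Lemma \ref{labels}, we obtain
$$q\beta+\langle Ad,d\rangle=2\e,\qquad\text{where }\ \beta=\sum_Vd(d-1)\geq\|d^-\|^2+\sum_Vd^-.$$
Put $I=\langle Ad^-,d^+\rangle$. Then $\langle Ad,d\rangle\geq-2I$, so $q\beta\leq2\e+2I$. Let $J$ be the support of $d^+$. We have $d^-\leq\sqrt\beta$ everywhere, and two distinct elements are incident with at most one common element. Expanding the squares therefore gives
$$\sum_J(Ad^-)^2\leq\sqrt\beta\,\sum_JAd^-+\Big(\sum_Vd^-\Big)^2\leq\sqrt\beta\,I+\beta^2.$$
By the Cauchy-Schwarz inequality, $I^2\leq\|d\|^2(\sqrt\beta\,I+\beta^2)$, and so $I=O(q\sqrt\beta+\sqrt q\,\beta)$. Hence $\beta=O(1+\sqrt\beta+\beta/\sqrt q)$, which implies $\beta=O(1)$ and $\sum d^-=O(1)$.

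Finally, $W\geq-d^-$, so $qW=q+1-AW\leq q+O(1)$. As $W$ is integer-valued, $W\leq1$.
\end{proof}

\begin{lemma}\label{positive}
If the function $W$ of Lemma \ref{completion} takes a negative value, then $\e\geq\frac43q-O(1)$.
\end{lemma}
\begin{proof}
Call an element {\em negative} if $W$ is negative there. There are $O(1)$ negative elements, and their values are bounded. Let $G$ be the incidence graph on the elements with $W=1$. It has $q^3+O(1)$ points and $q^3+O(1)$ lines.

Call a vertex of $G$ {\em matched} if it lies on an edge of $G$ with both ends in $B\cup T$, and {\em free} otherwise. A matched vertex has exactly one matched neighbour. All but $O(1)$ elements of $B\cup T$ are vertices of $G$, so there are $\e+O(1)$ free points and $\e+O(1)$ free lines.

At a vertex $v$ of $G$ we have $(AW)(v)=1$, so its degree is $1+(AW^-)(v)=O(1)$. At an element with value $-j<0$ we have $AW=(j+1)q+1$, so this element is incident with $(j+1)q+O(1)$ vertices of $G$. All but $O(1)$ of these are incident with no other negative element, and hence have degree $j+1$.

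Suppose first that some element has value $-j$ with $j\geq2$; by duality, let it be a point. Each line of degree $j+1$ through this point is free or contains $j$ free points, and no free point lies on two of these lines. Hence $(j+1)q\leq\e+\e/j+O(1)$, which gives $\e\geq2q-O(1)$.

So we may assume that all negative values are $-1$. The sums of $W\cdot AW=(q+1)W-qW^2$ over $\cP$ and over $\cL$ are equal, since both are the sum of $W(P)W(\ell)$ over the incident pairs. As $\sum_{\cP}W=\sum_{\cL}W$, we get $\sum_{\cP}(W^2-W)=\sum_{\cL}(W^2-W)$. So there are as many negative points as negative lines, say $n\geq1$ of each.

Let $n=1$. There are $2q+O(1)$ lines of $G$ through the negative point, and each contains exactly two points of $G$. At least one of these two points is not on the negative line, and so has degree $1$. If both points were matched, then the line would be matched and would have two matched neighbours. So each of these lines contains a free point, and $\e\geq2q-O(1)$.

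Finally, let $n\geq2$. Then $G$ has at least $8q-O(1)$ vertices of degree $2$, and only $O(1)$ vertices of larger degree. A vertex of degree $2$ is free or has a free neighbour. Since there are $2\e+O(1)$ free vertices, we obtain $8q\leq3\cdot2\e+O(1)$.
\end{proof}

\begin{rtheorem}
There are absolute constants $c$ and $q_0$ such that the following holds for $q\geq q_0$. Let $B$ be a tangency set in $\PG(2,q^2)$ with $|B|>q^3-\frac43q+c$. Then there is a unique unital $U$ with $|B\setminus U|\leq 1$. Moreover:
\begin{itemize}
\item[(i)] if $|B|>q^3-q+2$, then $B\subseteq U$;
\item[(ii)] if $B$ is a minimal blocking set, then $B$ is $U$ or a switch of $U$.
\end{itemize}
In particular, the three largest sizes of minimal blocking sets, and the sets having these sizes, are those of Table \ref{top}.
\end{rtheorem}
\begin{proof}
Write $|B|=q^3+1-\e$. By Theorem \ref{BT}, $0\leq\e<\frac43q+1-c$. We use the preceding lemmas with $\kappa=4/3$, and choose $c\geq1$ so large that Lemma \ref{positive} excludes negative values of $W$. Then $W$ takes only the values $0$ and $1$. Let $U$ be the set of points with $W=1$. By Lemma \ref{completion}, $|U|=q^3+1$, and a line $\ell$ meets $U$ in $q+1-qW(\ell)$ points. So $U$ is a unital, and its tangents are the lines with $W=1$.

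All but $O(1)$ lines of $T$ are tangents to $U$, so only $\e+O(1)$ tangents to $U$ are not in $T$. A point of $B\setminus U$ lies on $q+1$ tangents to $U$, of which at most one is in $T$. Two such points would give at least $2q-1$ tangents outside $T$, which is impossible for large $q$. Hence $|B\setminus U|\leq1$.

If $U'$ is a unital with $|B\setminus U'|\leq1$, then $|U\setminus U'|\leq\e+2$, and $U'=U$ by Lemma \ref{unique}. Statements (i) and (ii) follow from Lemma \ref{switch} and the fact that no proper subset of $U$ is a blocking set. Finally, both kinds of switches exist, and their sizes exceed $q^3-\frac43q+c$ if we take $q_0\geq3c$.
\end{proof}

For large $q$, the main theorem of \cite{RV} shows that a unital is an ovoidal Buekenhout-Metz unital as soon as one of its points lies on at least $q^2-2q+7$ lines meeting it in a Baer subline. This characterisation now extends to tangency sets.

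\begin{corollary}
Let $q$ be sufficiently large, and let $B$ be a tangency set in $\PG(2,q^2)$ with $|B|>q^3-\frac43q+c$. If a point $P\in B$ lies on at least $q^2-2q+8$ lines meeting $B$ in a Baer subline, then all points of $B$, with at most one exception, lie in an ovoidal Buekenhout-Metz unital.
\end{corollary}
\begin{proof}
Let $U$ be the unital of the Main Theorem. If $P\notin U$, then each of the given lines contains exactly $q$ points of $B\cap U$, and hence a point of $U\setminus B$. This is impossible, as $|U\setminus B|=O(q)$. So $P\in U$. At most one of the given lines contains a point of $B\setminus U$, and the others meet $U$ in a Baer subline. The result of \cite{RV} now applies to $U$.
\end{proof}

\end{document}
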